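# Fitting Distances by Circular Metrics: Constant-Factor Approximation and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Circular Metric Fitting problem, the input is a table of distances between $n$ points, and the task is to find a circular (Kalmanson) metric whose largest deviation from the table is as small as possible. Circular metrics contain all tree metrics and are the model behind the Neighbor-Net method for phylogenetic networks.

For tree metrics, a constant-factor approximation has been known since the work of Agarwala, Bafna, Farach, Paterson, and Thorup [SICOMP 1999]. For circular metrics, to the best of our knowledge, no polynomial-time algorithm with a constant ratio was known.

We give a deterministic $25$-approximation. It finds a circular order with $\mathcal O(n^3\log n)$ arithmetic operations and then solves one linear program. We also prove that no ratio below $7/6$ is achievable in polynomial time unless $\mathsf P=\mathsf{NP}$. This determines the approximability of the problem up to the value of the constant.

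## 1 Introduction

Distance-based phylogenetics tries to explain measured distances between species by a simple combinatorial structure. The classical structure is a tree. Recombination, hybridization, and gene transfer produce conflicting signals that a tree cannot display, and such data are commonly described by *split networks*. A widely used method for building them, Neighbor-Net [4], fits the data by a metric of the following kind.

Place a finite set $X$ on a circle, and call a set of consecutive points an *arc*. For $A\subseteq X$, let $\delta_A(x,y)=1$ if $A$ contains exactly one of $x,y$, and let $\delta_A(x,y)=0$ otherwise. A *circular metric* for this circular order is a function
$$K=\sum_{A\text{ an arc}}\alpha_A\,\delta_A,\qquad \alpha_A\ge 0 .$$
Distinct points are allowed to be at distance zero.

This class arises in several areas. It is an important special case in the split decomposition theory of Bandelt and Dress [3]. It coincides [6, 9] with the class of metrics satisfying Kalmanson's conditions [16], under which the traveling salesman problem is easy. It is also the class of shortest-path metrics on terminals lying on one face of an edge-weighted planar graph [15].

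Circular metrics can be recognized in polynomial time [9, 11]. Measured distances, however, are almost never exactly circular, so one looks for the nearest circular metric. We measure the error in the $\ell_\infty$-norm. Once the circular order is fixed, the best weights $\alpha_A$ are given by a linear program. The difficulty is to choose the order.

In this norm, the nearest ultrametric can be found exactly [12], and the nearest tree metric can be approximated within a factor of $3$ [1]. The guarantees for Neighbor-Net are of a different type. It reproduces inputs that are exactly circular [5], and it tolerates noise that is small compared with the split weights [18]. This leaves the following question.

> **Question 1 (Approximation).** Can one find, in polynomial time, a circular metric whose error is within a constant factor of the optimum?

If so, one would like to know whether the constant can be made arbitrarily close to $1$.

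> **Question 2 (Approximation schemes).** Does the problem admit a polynomial-time approximation scheme?

### 1.1 Our results

A *dissimilarity* on $X$ is a symmetric function $D\colon X\times X\to\mathbb R_{\ge0}$ that vanishes on the diagonal. It need not satisfy the triangle inequality.

> **Circular Metric Fitting**
>
> *Input:* A rational dissimilarity $D$ on a set $X$ of $n\ge4$ points.
>
> *Task:* Find a circular order of $X$ and a circular metric $K$ for it that minimize $\|D-K\|_\infty=\max_{x,y}|D(x,y)-K(x,y)|$.

We write $\mathrm{opt}(D)$ for the minimum. Our main result answers Question 1.

**Theorem 1.** *There is a deterministic algorithm that, given $D$, uses $\mathcal O(n^3\log n)$ arithmetic operations and outputs a circular order of $X$ with the following property. Some circular metric $K'$ for this order satisfies*
$$-\mathrm{opt}(D)\ \le\ K'(x,y)-D(x,y)\ \le\ 25\,\mathrm{opt}(D)\qquad\text{for all }x,y\in X.$$
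*In particular, Circular Metric Fitting has a polynomial-time $25$-approximation.*

In work on the traveling salesman problem, the triangle inequality is usually dropped, and one considers all *Kalmanson matrices* (defined in Section 2). For this larger class the error in Theorem 1 can be centered.

**Corollary 2.** *The nearest Kalmanson matrix in the $\ell_\infty$-norm, over all circular orders, can be approximated within a factor of $13$ in polynomial time.*

The answer to Question 2 is negative unless $\mathsf P=\mathsf{NP}$.

**Theorem 3.** *It is NP-hard to distinguish instances with $\mathrm{opt}(D)\le 3$ from instances with $\mathrm{opt}(D)\ge 7/2$, even when $D$ is an integer-valued metric. Hence, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm achieves a ratio smaller than $7/6$. The same holds for fitting by Kalmanson matrices.*

### 1.2 Overview of our methods

**Proof of Theorem 1.** We fix a root $r$ and cut the circle open at $r$. An optimal metric $K$ becomes a weighted family of intervals of an unknown linear order. We cannot hope to recover this order, because intervals of small weight are hidden by the noise. We also cannot discard these intervals, since together they may carry all the weight. The proof has three steps.

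*Moving a circular metric to another order.* Take any linear order $\prec$, and replace every interval of $K$ by its maximal runs in $\prec$. The result $K'$ is exactly circular for $\prec$. Many intervals may be broken in this way, but their effects do not accumulate. An interval contains a set of points if and only if it contains the two extreme points of the set. Each entry of $K'$ is therefore determined by five entries of $K$.

Consequently, it suffices to find an order with a much weaker property than circularity. After a simple transformation of the input, a pair nested inside another pair should never have a much larger value.

*Dropping transitivity.* If three points violate this monotonicity by more than the noise can explain, then one of them is not between the other two. This is an equation between two Boolean variables that encode the relative order of two pairs. We solve all these equations at once. The solution is a tournament, which may contain directed cycles.

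*Restoring transitivity.* We run Quicksort on the tournament with arbitrary pivots. The recursion may have linear depth, but any two nested pairs can be compared using only three pivots. The error therefore grows by a factor of at most five.

**Proof of Theorem 3.** We reduce from Not-All-Equal 3-SAT. Truth values correspond to the two sides of a central point. For each clause, three guard points impose cyclic requirements on the order, and these are contradictory when all three occurrences lie on the same side. Every satisfying assignment gives a circular metric, and all these metrics are close to one table that can be written down without knowing an assignment.

### 1.3 Related Work

**Fitting distances.** The $3$-approximation for tree metrics [1] fixes a root and reduces the problem to ultrametrics. We use the same rooting transformation, known as the Farris transform. Line metrics admit a $2$-approximation in the $\ell_\infty$-norm [14]. For the $\ell_1$-norm, a constant-factor approximation for tree metrics is given in [10].

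**Seriation.** A matrix is *Robinson* for a linear order if its entries do not decrease as one moves away from the diagonal. It is well known that the Farris transform of a circular metric is Robinson; see [6, 9] for the structure behind this. The converse is false.

The work closest to ours concerns fitting Robinson matrices in the $\ell_\infty$-norm. Chepoi, Fichet, and Seston [7] proved this problem NP-hard, and Chepoi and Seston [8] gave a $16$-approximation. Our Lemma 6 shows that a good order for their problem is also good for ours. Combined with [8], it already gives a constant ratio. We construct the order directly, which gives a smaller constant and a self-contained proof.

**Earlier ideas that we use.** Expressing exact consecutiveness constraints as a bipartiteness condition on ordered pairs is due to McConnell [19]. The triples that generate our equations are, for margin zero, those behind the weighted asteroidal triples of Laurent, Seminaroti, and Tanigawa [17]. Quicksort on tournaments was used for ranking problems by Ailon, Charikar, and Newman [2]. Our clause gadget is in the spirit of the reductions for betweenness [20], unit interval sandwiches [13], and Robinson fitting [7].

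## 2 Preliminaries and basic facts about circular metrics

For a linear order $\prec$ and points $x\preceq z$, we write $[x,z]=\{y: x\preceq y\preceq z\}$ and call this set an *interval*. In a tournament, $u\to v$ means that the edge $uv$ is directed from $u$ to $v$. We write $u\Rightarrow v$ if $u=v$ or $u\to v$.

A symmetric real matrix $K$ with zero diagonal is a *Kalmanson matrix* for a circular order if
$$K(x,y)+K(z,w)\le K(x,z)+K(y,w) \tag{1}$$
whenever the distinct points $x,y,z,w$ appear in this order around the circle, in either direction.

An arc cannot separate $\{x,z\}$ from $\{y,w\}$, and every other way of splitting these four points satisfies (1). Hence circular metrics are Kalmanson matrices. We need the converse only for Corollary 2.

**Proposition 4** ([6, 9]). *A metric that is a Kalmanson matrix for a circular order is a circular metric for that order.*

Fix a *root* $r\in X$ and put $Y=X\setminus\{r\}$. A linear order of $Y$ gives a circular order of $X$ by placing $r$ between the last and the first point, and every circular order arises in this way. Since $\delta_A=\delta_{X\setminus A}$, the circular metrics for this order are exactly the sums $\sum_I\alpha_I\delta_I$ over intervals $I\subseteq Y$ with $\alpha_I\ge0$.

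The *Farris transform* of a dissimilarity $F$ is defined for distinct $x,y\in Y$ by
$$\widehat F(x,y)=F(x,y)-F(x,r)-F(y,r).$$

**Lemma 5.** *Let $K=\sum_I\alpha_I\delta_I$, where $I$ ranges over the intervals of a linear order $<$ of $Y$ and $\alpha_I\ge0$. Then, for distinct $x,y\in Y$,*
$$K(x,r)=\sum_{I\ni x}\alpha_I\qquad\text{and}\qquad\widehat K(x,y)=-2\sum_{I\supseteq\{x,y\}}\alpha_I .$$
*In particular, $\max\{\widehat K(u,v),\widehat K(v,w)\}\le\widehat K(u,w)$ whenever $u<v<w$.*

*Proof.* We have $\delta_I(x,r)=\mathbf 1_I(x)$ and $\delta_I(x,y)=\mathbf 1_I(x)+\mathbf 1_I(y)-2\,\mathbf 1_I(x)\mathbf 1_I(y)$. Summing over $I$ gives both formulas. The last statement holds because an interval containing $u$ and $w$ also contains $v$. ∎

## 3 Constant-factor approximation for Circular Metric Fitting

This section proves Theorem 1 and Corollary 2. Throughout, $r$ is an arbitrary root, $Y=X\setminus\{r\}$, and $d=\widehat D$.

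We begin with the structural lemma. It makes no assumption about how the two orders are related.

**Lemma 6 (Change of order).** *Let $K$ be a circular metric on $X$ for some order, and let $\prec$ be any linear order of $Y$. Then there is a circular metric $K'$ for $\prec$ such that $K'(x,r)=K(x,r)$ for all $x\in Y$, and*
$$\widehat{K'}(x,z)=\max\{\widehat K(a,b): x\preceq a\prec b\preceq z\}\qquad\text{for all }x\prec z .$$

*Proof.* Write $K=\sum_I\alpha_I\delta_I$, where $I$ ranges over the intervals of a linear order $<$ of $Y$. A *run* of $I$ is an inclusion-maximal $\prec$-interval contained in $I$. The runs of $I$ partition $I$. Define
$$K'=\sum_I\alpha_I\sum_{J\text{ a run of }I}\delta_J .$$
This is a circular metric for $\prec$. Every point of $I$ lies in exactly one run of $I$, so Lemma 5 gives $K'(x,r)=K(x,r)$.

Let $x\prec z$, and let $S$ be the $\prec$-interval $[x,z]$. The points $x$ and $z$ lie in a common run of $I$ if and only if $S\subseteq I$. By Lemma 5,
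$$\widehat{K'}(x,z)=-2\sum_{I\supseteq S}\alpha_I .$$
For any distinct $a,b\in S$, every $I$ that contains $S$ contains $\{a,b\}$. Hence $\widehat{K'}(x,z)\ge\widehat K(a,b)$.

Now let $a$ and $b$ be the first and the last point of $S$ in the *original* order $<$. A $<$-interval contains $S$ if and only if it contains $a$ and $b$. Thus equality holds for this pair. ∎

It remains to find an order in which $d$ is nearly monotone on nested pairs. We first relax orders to tournaments.

**Definition 7 (Consistent tournament).** Let $\mu\ge0$. A tournament on $Y$ is *$\mu$-consistent* if
$$\max\{d(u,v),d(v,w)\}\le d(u,w)+\mu\qquad\text{whenever }u\to v\to w .$$
We call $\mu$ the *margin*. The condition applies regardless of the direction of the edge $uw$.

**Lemma 8.** *With $\mathcal O(n^3\log n)$ arithmetic operations, one can compute a number $\mu$ with $0\le\mu\le4\,\mathrm{opt}(D)$ and a $\mu$-consistent tournament.*

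*Proof.* We first show that the margin $4\varepsilon$ is feasible, where $\varepsilon=\mathrm{opt}(D)$. Let $K$ be an optimal circular metric, and let $<$ be its linear order on $Y$. For $u<v<w$, the difference
$$d(u,v)-d(u,w)=D(u,v)+D(w,r)-D(u,w)-D(v,r)$$
involves four entries of $D$. It is therefore at most $\widehat K(u,v)-\widehat K(u,w)+4\varepsilon$, which is at most $4\varepsilon$ by Lemma 5. In the same way, $d(v,w)-d(u,w)\le4\varepsilon$. So the transitive tournament given by $<$ is $4\varepsilon$-consistent.

Next we test a given margin $\mu$. For each ordered pair of distinct points, introduce a Boolean variable $t_{uv}$, where $t_{uv}=1$ means $u\to v$. Tournaments correspond to the assignments with $t_{uv}\ne t_{vu}$ for all pairs. For distinct $u,v,w$, put
$$e(u,v,w)=\max\{d(u,v),d(v,w)\}-d(u,w).$$
This quantity is symmetric in $u$ and $w$. If it exceeds $\mu$, then consistency forbids both $u\to v\to w$ and $w\to v\to u$. Forbidding these two patterns is the same as requiring $t_{uv}=t_{wv}$.

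Hence the $\mu$-consistent tournaments are exactly the solutions of a system of $\mathcal O(n^3)$ equalities and disequalities between Boolean variables. Such a system is solved in linear time by a graph search.

Feasibility is monotone in $\mu$, and the smallest feasible margin is either $0$ or one of the values $e(u,v,w)$. We sort these values and find the smallest feasible margin by binary search. By the first paragraph, it is at most $4\varepsilon$. ∎

We turn the tournament into a linear order by calling the following procedure on $Y$.

> **Procedure** $\mathrm{Sort}(Z)$
>
> 1. If $Z=\emptyset$, return the empty list.
> 2. Choose an arbitrary pivot $p\in Z$.
> 3. Return $\mathrm{Sort}(\{u\in Z:u\to p\})$, followed by $p$, followed by $\mathrm{Sort}(\{u\in Z:p\to u\})$.

The procedure takes $\mathcal O(n^2)$ time.

**Lemma 9.** *Let $\prec$ be the order returned by $\mathrm{Sort}(Y)$ on a $\mu$-consistent tournament. Then*
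$$d(a,b)\le d(x,z)+5\mu\qquad\text{whenever }x\preceq a\prec b\preceq z .$$

*Proof.* All intervals in this proof refer to $\prec$. Call a point $p$ of an interval $J$ a *center* of $J$ if $u\to p$ for all $u\in J$ with $u\prec p$, and $p\to u$ for all $u\in J$ with $p\prec u$.

**Claim 10.** *Every interval has a center.*

*Proof of the claim.* Consider the deepest call $\mathrm{Sort}(Z)$ with $J\subseteq Z$, and let $p$ be its pivot. If $p\notin J$, then the interval $J$ lies entirely on one side of $p$. It is then passed to one of the two recursive calls, a contradiction. So $p\in J$, and Step 3 shows that $p$ is a center. ◁

In particular, a center $q$ of $[u,v]$ satisfies $u\Rightarrow q\Rightarrow v$.

We use consistency in the following form. If $u\to v$, then
$$d(u,v)\le d(u',v)+\mu\ \text{ for all }u'\Rightarrow u,\qquad d(u,v)\le d(u,v')+\mu\ \text{ for all }v'\text{ with }v\Rightarrow v'. \tag{2}$$
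Here $u'\neq v$ and $v'\ne u$, because a tournament has no directed cycle of length two. The cases $u'=u$ and $v'=v$ follow from $\mu\ge0$.

Put $t=d(x,z)$, and let $p$ be a center of $[x,z]$. Take any $u$ with $x\preceq u\prec p$, and let $q$ be a center of $[x,u]$. Each of $x,q,u$ has an edge directed to $p$. Moreover, $p\Rightarrow z$ and $x\Rightarrow q\Rightarrow u$. Three successive applications of (2) give
$$d(x,p)\le t+\mu,\qquad d(q,p)\le t+2\mu,\qquad d(u,p)\le t+3\mu. \tag{3}$$
The symmetric argument applies to the right of $p$. Hence
$$d(u,p)\le t+3\mu\qquad\text{for every }u\in[x,z]\setminus\{p\}. \tag{4}$$

We distinguish three cases.

**Case 1: $p\in\{a,b\}$.** The bound follows from (4).

**Case 2: $a$ and $b$ lie on the same side of $p$.** Write $\{a,b\}=\{u,v\}$ with $u\to v$. If both points precede $p$, then $v\to p$, and (2) gives $d(u,v)\le d(u,p)+\mu$. If both follow $p$, then $p\to u$, and (2) gives $d(u,v)\le d(p,v)+\mu$. In either case, (4) yields $d(a,b)\le t+4\mu$.

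**Case 3: $a\prec p\prec b$.** Let $q$ be a center of $[x,a]$ and let $q'$ be a center of $[b,z]$. Then $x\Rightarrow q\Rightarrow a$ and $b\Rightarrow q'\Rightarrow z$. Consider the ordered pairs
$$P_0=(a,b),\quad P_1=(q,b),\quad P_2=(x,b),\quad P_3=(x,q'),\quad P_4=(x,z).$$
Each of these pairs $(u,v)$ satisfies $u\to p\to v$. Call it *forward* if $u\to v$.

If $i\le3$ and $P_i$ is forward, then (2) gives $d(P_i)\le d(P_{i+1})+\mu$. So if $P_0,\dots,P_3$ are all forward, then $d(a,b)\le t+4\mu$.

Otherwise, let $P_i=(u,v)$ be the first pair that is not forward. Then $p\to v\to u$, and so $d(u,v)\le d(u,p)+\mu$. It follows that
$$d(a,b)\le d(P_i)+i\mu\le d(u,p)+(i+1)\mu .$$
For $i=0,1,2,3$, the point $u$ is $a,q,x,x$, respectively. By (3), the right-hand side is then at most $t+4\mu$, $t+4\mu$, $t+4\mu$, and $t+5\mu$, respectively. ∎

We now combine the three lemmas.

*Proof of Theorem 1.* The algorithm chooses any root $r$, computes a tournament by Lemma 8, and sorts it. It outputs the resulting order $\prec$, closed into a circle by $r$. This takes $\mathcal O(n^3\log n)$ operations.

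Let $K$ be an optimal circular metric and let $\varepsilon=\mathrm{opt}(D)$. Apply Lemma 6 to $K$ and $\prec$ to obtain $K'$. For pairs containing $r$, the metrics $K'$ and $K$ agree, so both bounds hold.

Let $x\prec z$. Lemma 6 gives $\widehat{K'}(x,z)\ge\widehat K(x,z)$, and distances to the root are unchanged. Therefore
$$K'(x,z)\ge K(x,z)\ge D(x,z)-\varepsilon .$$

For the upper bound, choose $x\preceq a\prec b\preceq z$ with $\widehat{K'}(x,z)=\widehat K(a,b)$. Then
$$
\begin{aligned}
K'(x,z)&=\widehat K(a,b)+K(x,r)+K(z,r)\\
&\le d(a,b)+D(x,r)+D(z,r)+5\varepsilon\\
&\le d(x,z)+D(x,r)+D(z,r)+5\mu+5\varepsilon\\
&= D(x,z)+5\mu+5\varepsilon .
\end{aligned}
$$
The first inequality replaces five entries of $K$ by the corresponding entries of $D$. The second is Lemma 9. Since $\mu\le4\varepsilon$, we obtain $K'(x,z)\le D(x,z)+25\varepsilon$.

The metric $K'$ is used only in the analysis. To output a metric, we solve the linear program
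$$\min\ \eta\quad\text{subject to}\quad \Big|D(x,y)-\sum_J\beta_J\,\delta_J(x,y)\Big|\le\eta\ \ \text{for all }x,y\in X,\qquad\beta_J\ge0,$$
where $J$ ranges over the $\binom n2$ intervals of $\prec$. It has polynomial size, and $K'$ shows that its optimum is at most $25\varepsilon$. ∎

*Proof of Corollary 2.* Let $K$ be a nearest Kalmanson matrix, and let $\varepsilon=\|D-K\|_\infty$. Let $E$ be the matrix with zeros on the diagonal and ones elsewhere. Adding any real multiple of $E$ preserves (1). For large $C$, the matrix $K+CE$ is a metric, so it is circular by Proposition 4. Hence $\mathrm{opt}(D+CE)\le\varepsilon$.

Replacing $D$ by $D+CE$ lowers every value of $d$ by $C$. The algorithm uses only differences of these values, so it returns the same order on both inputs.

By Theorem 1, this order has a circular metric $K'$ such that all entries of $K'-(D+CE)$ lie in $[-\varepsilon,25\varepsilon]$. Then $K'-(C+12\varepsilon)E$ is a Kalmanson matrix for this order, at distance at most $13\varepsilon$ from $D$. The nearest Kalmanson matrix for a fixed order is found by a linear program with the constraints (1). ∎

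## 4 Hardness of approximation for Circular Metric Fitting

We reduce from Monotone Not-All-Equal 3-SAT, which is NP-complete [21]. Each clause consists of three distinct variables. The task is to give each variable $v$ a sign $\sigma(v)\in\{-1,+1\}$ so that every clause contains both signs.

*Proof of Theorem 3.*

**Construction.** Index the three variables of each clause by $i\in\mathbb Z_3$. Let $Y$ consist of

- a *central point* $o$,
- a point $m_v$ for each variable $v$,
- an *occurrence point* $c_i$ and a *guard* $g_{c,i}$ for each clause $c$ and each $i\in\mathbb Z_3$.

The following pairs are called *near*:
$$\{o,m_v\},\qquad\{o,c_i\},\qquad\{g_{c,i},c_i\}.$$
The following pairs are called *far*:
$$\{m_v,c_i\}\ \text{ if $v$ is the $i$-th variable of $c$},\qquad\{g_{c,i},o\},\qquad\{g_{c,i},c_{i+1}\}.$$
No pair is both near and far.

The set $X$ consists of $Y$ and one *anchor* $r_y$ for every $y\in Y$. Define $D_0$ on pairs of distinct points as follows.

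| Pair | $D_0$ |
|---|---|
| near pair | $1$ |
| far pair | $9$ |
| any other pair in $Y$ | $3$ |
| $\{y,r_y\}$ | $12$ |
| $\{z,r_y\}$ with $z\in Y\setminus\{y\}$ | $18$ |
| two anchors | $0$ |

Finally, set $D(x,y)=D_0(x,y)+18$ for $x\neq y$. All these values lie in $[18,36]$, so $D$ is a metric.

**Claim 11.** *If the formula has a valid assignment, then some circular metric $K$ satisfies $\|D-K\|_\infty\le3$.*

*Proof of the claim.* Let $\sigma$ be a valid assignment, and write $\sigma(c_i)$ for the sign of the $i$-th variable of $c$. Each clause $c$ has exactly one index $j$ with $\sigma(c_j)=\sigma(c_{j+1})$. Put $\ell(c_{j+1})=1$, and put $\ell=2$ for the other two occurrence points of $c$. Define integer positions by
$$\pi(o)=0,\quad \pi(m_v)=-2\sigma(v),\quad \pi(c_i)=\sigma(c_i)\,\ell(c_i),\quad \pi(g_{c,i})=\sigma(c_i)\,(\ell(c_i)+2).$$

The positions of a near pair differ by at most $2$. We check that the positions of a far pair differ by at least $3$.

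- For the far pairs $\{m_v,c_i\}$ and $\{g_{c,i},o\}$, the difference is $\ell(c_i)+2\ge3$.
- For $\{g_{c,i},c_{i+1}\}$ with $i\ne j$, the two positions have opposite signs, and the difference is at least $4$.
- For $\{g_{c,j},c_{j+1}\}$, the difference is $4-1=3$.

Order $Y$ by position, breaking ties arbitrarily, and place all anchors after it. The set $Y$ and all nonempty sets $W_s=\{y\in Y:s\le\pi(y)\le s+2\}$, for $s\in\mathbb Z$, are arcs of this circular order. Let
$$K_0=12\,\delta_Y+\sum_{s\in\mathbb Z}\delta_{W_s}.$$

Every point of $Y$ lies in exactly three sets $W_s$. Hence, for $x,y\in Y$,
$$K_0(x,y)=2\min\{|\pi(x)-\pi(y)|,\,3\}.$$
This value lies in $[0,4]$ for near pairs, equals $6$ for far pairs, and lies in $[0,6]$ for all other pairs of $Y$. Furthermore, $K_0$ equals $15$ between a point of $Y$ and an anchor, and $0$ between two anchors. Comparing with the table gives $\|D_0-K_0\|_\infty\le3$.

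The metric $K=K_0+9\sum_{x\in X}\delta_{\{x\}}$ is circular and exceeds $K_0$ by $18$ on every pair of distinct points. Thus $\|D-K\|_\infty\le3$. ◁

**Claim 12.** *If some Kalmanson matrix $K$ satisfies $\|D-K\|_\infty<7/2$, then the formula has a valid assignment.*

*Proof of the claim.* Consider the circular order of $K$. By (1), any four distinct points $x,y,z,w$ appearing in this order satisfy
$$D_0(x,y)+D_0(z,w)-D_0(x,z)-D_0(y,w)<14, \tag{5}$$
since the added constant $18$ cancels.

If $x,z\in Y$ and $y,w$ are anchors, then the left-hand side of (5) is at least $12+12-9=15$. So points of $Y$ and anchors never alternate, which means that $Y$ is an arc. Let $<$ be the linear order along this arc. It has the following property.

> (P) If $\{x,z\}$ is near and $\{x,y\}$ is far, then $y$ does not lie between $x$ and $z$.

Indeed, otherwise $x,y,z,r_y$ appear in this order around the circle, and the left-hand side of (5) equals $9+18-1-12=14$.

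Let $v$ be the $i$-th variable of $c$. Both $m_v$ and $c_i$ are near to $o$, and they are far from each other. By (P), neither lies between $o$ and the other, so they lie on opposite sides of $o$. Thus all occurrence points of $v$ lie on the same side of $o$. Set $\sigma(v)=+1$ if they lie to the right, and $\sigma(v)=-1$ otherwise.

Suppose that all three occurrence points of some clause $c$ lie on one side of $o$, say the right. The inequalities $c_{i+1}<c_i$ cannot hold for all $i\in\mathbb Z_3$. So $o<c_i<c_{i+1}$ for some $i$. Consider the guard $g=g_{c,i}$.

- If $g<o$, then $o$ lies between the near pair $g,c_i$, while $\{g,o\}$ is far.
- If $o<g<c_{i+1}$, then $g$ lies between the near pair $o,c_{i+1}$, while $\{o,g\}$ is far.
- If $c_{i+1}<g$, then $c_{i+1}$ lies between the near pair $g,c_i$, while $\{g,c_{i+1}\}$ is far.

Each possibility contradicts (P). Hence $\sigma$ is valid. ◁

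The construction takes polynomial time, and every circular metric is a Kalmanson matrix. Claims 11 and 12 therefore prove the theorem for both classes. ∎

## 5 Conclusion and open questions

Fitting distances by circular metrics in the $\ell_\infty$-norm admits a constant-factor approximation and, unless $\mathsf P=\mathsf{NP}$, no approximation scheme. Three questions remain.

- **The best constant.** Our bounds of $7/6$ and $25$ are far apart. Is the ratio $3$ obtained for tree metrics in [1] achievable for circular metrics?
- **Other norms.** Neighbor-Net estimates its weights by least squares. Is there a constant-factor approximation in the $\ell_2$-norm or the $\ell_1$-norm? Lemma 6 does not suffice, because one misplaced point can break a heavy interval and affect quadratically many pairs.
- **Running time.** The input has $\Theta(n^2)$ entries. Can a constant ratio be achieved in near-quadratic time, without linear programming?

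## References

1. R. Agarwala, V. Bafna, M. Farach, M. Paterson, and M. Thorup. On the approximability of numerical taxonomy (fitting distances by tree metrics). *SIAM J. Comput.* 28, 1999.
2. N. Ailon, M. Charikar, and A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM* 55, 2008.
3. H.-J. Bandelt and A. W. M. Dress. A canonical decomposition theory for metrics on a finite set. *Adv. Math.* 92, 1992.
4. D. Bryant and V. Moulton. Neighbor-Net: an agglomerative method for the construction of phylogenetic networks. *Mol. Biol. Evol.* 21, 2004.
5. D. Bryant, V. Moulton, and A. Spillner. Consistency of the Neighbor-Net algorithm. *Algorithms Mol. Biol.* 2, 2007.
6. V. Chepoi and B. Fichet. A note on circular decomposable metrics. *Geom. Dedicata* 69, 1998.
7. V. Chepoi, B. Fichet, and M. Seston. Seriation in the presence of errors: NP-hardness of $l_\infty$-fitting Robinson structures to dissimilarity matrices. *J. Classification* 26, 2009.
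8. V. Chepoi and M. Seston. Seriation in the presence of errors: a factor 16 approximation algorithm for $l_\infty$-fitting Robinson structures to distances. *Algorithmica* 59, 2011.
9. G. Christopher, M. Farach, and M. Trick. The structure of circular decomposable metrics. In *Proc. ESA*, 1996.
10. V. Cohen-Addad, D. Das, E. Kipouridis, N. Parotsidis, and M. Thorup. Fitting distances by tree metrics minimizing the total error within a constant factor. *J. ACM* 71, 2024.
11. V. G. Deineko, R. Rudolf, and G. J. Woeginger. Sometimes travelling is easy: the master tour problem. *SIAM J. Discrete Math.* 11, 1998.
12. M. Farach, S. Kannan, and T. Warnow. A robust model for finding optimal evolutionary trees. *Algorithmica* 13, 1995.
13. M. C. Golumbic, H. Kaplan, and R. Shamir. On the complexity of DNA physical mapping. *Adv. Appl. Math.* 15, 1994.
14. J. Håstad, L. Ivansson, and J. Lagergren. Fitting points on the real line and its application to RH mapping. *J. Algorithms* 49, 2003.
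15. C. A. J. Hurkens, L. Lovász, A. Schrijver, and É. Tardos. How to tidy up your set-system? In *Combinatorics (Eger, 1987)*, North-Holland, 1988.
16. K. Kalmanson. Edgeconvex circuits and the traveling salesman problem. *Canad. J. Math.* 27, 1975.
17. M. Laurent, M. Seminaroti, and S. Tanigawa. A structural characterization for certifying Robinsonian matrices. *Electron. J. Combin.* 24, 2017.
18. D. Levy and L. Pachter. The neighbor-net algorithm. *Adv. Appl. Math.* 47, 2011.
19. R. M. McConnell. A certifying algorithm for the consecutive-ones property. In *Proc. SODA*, 2004.
20. J. Opatrny. Total ordering problem. *SIAM J. Comput.* 8, 1979.
21. T. J. Schaefer. The complexity of satisfiability problems. In *Proc. STOC*, 1978.
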